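\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Exm}{Example}[section]
\newtheorem{Dfn}{Definition}[section]
\newtheorem{Rmk}{Remark}[section]
\newtheorem{Assum}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Deforming the principal Dirichlet eigenvalue of the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\lambda_p(K)$ be the principal Dirichlet eigenvalue of the $p$-Laplacian on a bounded convex domain $K\subseteq\R^n$. Faifman and Polterovich proved that $t\mapsto\lambda_2(P^tK)$ is log-convex for every positive definite matrix $P$. They asked whether this holds for $p\neq2$, and whether the volume-preserving linear image of $K$ that minimizes $\lambda_p$ is unique up to an orthogonal map. We answer both questions affirmatively for $7/4\le p\le3$, in every dimension and with no symmetry or smoothness assumption. The proof combines monotone transport, a divergence-free tensor built from the principal eigenfunction, and a weighted estimate for the Hessian of its logarithm. It follows that, for these exponents, a convex domain with irreducible symmetry group minimizes $\lambda_p$ among its linear images of equal volume. The questions remain open for the other exponents $p\in(1,\infty)$.
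\end{abstract}

{\small {\it AMS 2020 subject classifications}: Primary 35P30, 35J92, 52A40; Secondary 49Q22, 35P15}

\tableofcontents

\section{Introduction}

Let $K\subseteq\R^n$, $n\ge2$, be a bounded convex domain and let $1<p<\infty$. The principal Dirichlet eigenvalue of the $p$-Laplacian on $K$ is
\begin{align}\label{rayleigh}
\lambda_p(K)=\inf_{v\in W^{1,p}_0(K)\setminus\{0\}}\frac{\int_K|\nabla v|^p\,dx}{\int_K|v|^p\,dx}.
\end{align}
This paper concerns the dependence of $\lambda_p(LK)$ on the linear map $L$. We say that $K$ is in \textit{$p$-Faber--Krahn position} if $\lambda_p(K)\le\lambda_p(LK)$ for all $L\in SL(n)$.

For $p=2$, Faifman and Polterovich \cite{fp} proved that $t\mapsto\lambda_2(P^tK)$ is log-convex for every positive definite $P$. They deduced that the Faber--Krahn position is unique, which answered a question of Schmuckenschl\"ager. They also proved log-convexity in two limiting cases: the inverse inradius ($p=\infty$), and the Cheeger constant ($p=1$) in the plane. In Section 2.6 of \cite{fp} they pose the following questions for $1<p<\infty$, $p\ne2$.
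\begin{enumerate}
\item[(Q1)] Is $t\mapsto\lambda_p(P^tK)$ log-convex?
\item[(Q2)] Is the minimizer of $\lambda_p(LK)$ over $L\in SL(n)$ unique up to an orthogonal transformation?
\end{enumerate}
To our knowledge, neither question has been answered for any such $p$. Our main result settles (Q1) on an interval of exponents that does not depend on the dimension or on the domain.

\begin{Theo}\label{main}
Let $7/4\le p\le3$ and let $K\subseteq\R^n$ be a bounded convex domain. Let $S$ be a symmetric matrix with traceless part $S_0$, and put $K_t=e^{tS}K$. For a bounded interval $J$, let $M_J=\sup_{t\in J}\lambda_p(K_t)\diam(K_t)^p$. Then
$$t\longmapsto\log\lambda_p(K_t)-\frac{p\,\tr(S_0^2)}{120\,M_J^2}\,t^2$$
is convex on $J$. In particular, for every positive definite $P$ the function $t\mapsto\lambda_p(P^tK)$ is log-convex on $\R$, and strictly so unless $P$ is a multiple of the identity.
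\end{Theo}

As observed in \cite{fp}, log-convexity alone would not answer (Q2). The strict convexity in Theorem \ref{main} does.

\begin{Theo}\label{position}
Let $7/4\le p\le3$ and let $K\subseteq\R^n$ be a bounded convex domain.
\begin{enumerate}
\item The minimum of $\lambda_p(LK)$ over $L\in SL(n)$ is attained. If $L_0$ and $L_1$ attain it, then $L_1L_0^{-1}$ is orthogonal.
\item Let $u>0$ be the minimizer in (\ref{rayleigh}) with $\|u\|_{L^p}=1$. Then $K$ is in $p$-Faber--Krahn position if and only if
\begin{align}\label{isotropy}
\int_K|\nabla u|^{p-2}\,\nabla u\,\nabla u^{T}\,dx=\frac{\lambda_p(K)}{n}\,I.
\end{align}
\item If $K$ is invariant under a subgroup of $O(n)$ acting irreducibly on $\R^n$, then $K$ is in $p$-Faber--Krahn position.
\end{enumerate}
\end{Theo}

These theorems fall short of a complete answer. We do not treat $p<7/4$ or $p>3$, nor the conjecture in \cite{fp} about the Cheeger constant in dimensions $n\ge3$. The restriction on $p$ is used only in Proposition \ref{choice}; see Remark \ref{range}.

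The earlier methods do not seem to apply here. The proof in \cite{fp} writes $\lambda_2$ in terms of the survival probability of Brownian motion and uses the $L^2$ method of Cordero-Erausquin, Fradelizi and Maurey \cite{cfm} on path space. This depends on the linearity of the equation. The Brunn--Minkowski inequality for $\lambda_p$ \cite{ccs} is valid for all $p$, but it bounds the eigenvalue of $\frac12(K+PK)$, which is in general a larger set than $P^{1/2}K$.

Our argument has three ingredients. First, we regard $\rho=u^p$ as a probability density, which is log-concave by a theorem of Sakaguchi \cite{sak}. We compare it with the corresponding density for the deformed problem by means of a Brenier map and Young's inequality, in the manner of Cordero-Erausquin, Nazaret and Villani \cite{cnv}. The source of our Brenier map is the law of $\xi=-\nabla\log\rho$. This is the moment measure of Cordero-Erausquin and Klartag \cite{ck}, and the integration by parts we use for it also underlies Fathi's construction of Stein kernels \cite{fathi}.

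Second, the convexity of $K$ enters through a divergence-free tensor, which gives an inequality of Rellich--Pohozaev type (Lemma \ref{stress}). The Hessian of the Brenier potential appears in that inequality, and its inverse appears in the first step. We eliminate both with a trace inequality of the kind used by Olkin and Pukelsheim \cite{op}. What remains is a lower bound for the deformed eigenvalue that involves only $u$ and a vector field of our choice (Proposition \ref{lower}).

Third, we choose the vector field. For $p\neq2$ the weight $|\xi|^{p-2}$ degenerates at the maximum of $u$. We freeze the weight where $|\xi|$ is small, and absorb the resulting error with a second use of the eigenvalue equation.

Section \ref{examples} gives examples. Section \ref{prelim} collects the properties of $u$ and of monotone transport that we need. Section \ref{proofs} contains the proofs of both theorems, apart from an inequality in one real variable that is checked in the Appendix.

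\section{Examples}\label{examples}

In this section $7/4\le p\le3$.

\begin{Exm}
Take $S$ diagonal in Theorem \ref{main}. For every bounded convex domain $K$, the function
$$(s_1,\dots,s_n)\longmapsto\log\lambda_p\big(\mathrm{diag}(e^{s_1},\dots,e^{s_n})K\big)$$
is convex on $\R^n$, and strictly convex on each hyperplane $\sum s_i=\text{const}$. When $K$ is the unit cube and $p=2$, this function is $\log(\pi^2\sum e^{-2s_i})$. For $p\ne2$ the variables do not separate, and the statement is not evident even for rectangles.
\end{Exm}

\begin{Exm}
Theorem \ref{position} applies to every planar convex domain that is invariant under rotation by $2\pi/j$ for some $j\ge3$, and to every convex domain in $\R^3$ that is invariant under the rotations of a cube. Such a domain need not have any mirror symmetry. The snub cube, discussed for $p=2$ in \cite{fp}, is an example. For these domains and any traceless symmetric $S\neq0$, the function $t\mapsto\lambda_p(e^{tS}K)$ is strictly increasing on $[0,\infty)$.
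\end{Exm}

\section{Preliminaries}\label{prelim}

\subsection{Notation}

We write $p'=p/(p-1)$. For a matrix $B$, $\|B\|$ is the Hilbert--Schmidt norm and $\sym B=\frac12(B+B^T)$. The symbol $\preceq$ is the usual order on symmetric matrices, and $(DV)_{ij}=\partial_jV_i$. Constants implied by $\lesssim$ and $O(\cdot)$ may depend on all the fixed data, but not on the point or on $t$.

For $\xi\in\R^n\setminus\{0\}$ we put
\begin{gather*}
r=|\xi|,\qquad\theta=\xi/r,\qquad z=r^{p-2}\xi,\\
A=Dz=r^{p-2}\big(I+(p-2)\theta\theta^T\big),\qquad R=\frac{1+(p-1)r^p}{p}.
\end{gather*}

\begin{Dfn}
A vector field $V\in C^1(\R^n\setminus\{0\};\R^n)$ is \textit{admissible} if $|V|\lesssim r^{p-1}$ and $\|DV\|\lesssim r^{p-2}$. We set $V(0)=0$. A pair $(V,Y)$ is \textit{admissible} if $V$ is admissible and $Y$ is a Borel matrix field with $\sym Y=\sym DV$ and $\|Y\|\lesssim r^{p-2}$.
\end{Dfn}

\subsection{The principal eigenfunction}

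The following assumption is in force until the end of Section \ref{choicesec}.

\begin{Assum}\label{smooth}
$K$ is a bounded convex domain with $C^\infty$ boundary of positive curvature. It has been dilated so that $\lambda_p(K)=p^{-p}$.
\end{Assum}

There is a unique positive minimizer $u$ in (\ref{rayleigh}) with $\|u\|_{L^p}=1$ \cite{lind}. It belongs to $C^{1,\alpha}(\overline K)$ for some $\alpha>0$ \cite{lieb}, its gradient does not vanish on $\partial K$ \cite{vaz}, and $\log u$ is concave \cite{sak}. By Schauder theory, $u$ is smooth in $K\cap\{\nabla u\ne0\}$ and is $C^2$ up to the boundary near $\partial K$. Define
$$\rho=u^p,\qquad W=-\log\rho,\qquad\xi=\nabla W,\qquad H=D^2W,\qquad\E[F]=\int_KF\rho\,dx.$$
Inside $\E$, the quantities $r,\theta,z,A,R$ and all other functions of $\xi$ are evaluated at $\xi(x)$. Since $\nabla u=-u\xi/p$, our normalization gives
\begin{align}\label{norm}
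\E[r^p]=\E[R]=1,
\end{align}
and the equation $-\dv(|\nabla u|^{p-2}\nabla u)=p^{-p}u^{p-1}$ becomes
\begin{align}\label{eq}
\dv z=\tr(AH)=R.
\end{align}

\begin{Lemma}\label{reg}
\begin{enumerate}
\item The set $\{\xi=0\}$ lies in a hyperplane. Outside this set,
\begin{align}\label{Hbound}
H\succeq0,\qquad r^{p-2}\|H\|\lesssim R,\qquad\theta\cdot H\theta\le\frac{R}{(p-1)r^{p-2}}.
\end{align}
\item We have $\xi\in W^{1,1}_{\rm loc}(K)$. If $V$ is admissible, then $V(\xi)$ is locally Lipschitz in $K$. In particular, $z$ is locally Lipschitz.
\item The function $\rho r^p$ is bounded and $\E\|H\|<\infty$. Near $\partial K$, the field $\theta$ extends continuously to the outer unit normal, $r\to\infty$, and $H=\xi\xi^T/p+O(r)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The set $\{\xi=0\}$ is the set of minimizers of the convex function $W$, so it is convex. It has empty interior because $\dv z=R>0$ in the weak sense. Hence it lies in a hyperplane. The bounds (\ref{Hbound}) follow from the convexity of $W$ and (\ref{eq}).

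The fields $\xi$ and $V(\xi)$ are continuous in $K$, and they are $C^1$ outside the hyperplane. Their derivatives there are $H$ and $DV(\xi)H$. The first is locally integrable because $W$ is convex, and the second is locally bounded by (\ref{Hbound}). Restricting to lines transversal to the hyperplane gives the second statement.

Finally, $\rho r^p=p^p|\nabla u|^p$ and $H=\xi\xi^T/p-pD^2u/u$. Near $\partial K$, both $u$ and $1/r$ are comparable to the distance to $\partial K$. This gives the third statement, since $\rho\|H\|\lesssim u^{p-2}$ near $\partial K$ and $p>1$.
\end{proof}

\subsection{Two integrations by parts}

\begin{Lemma}\label{ibp}
Let $U\in W^{1,1}_{\rm loc}(K;\R^n)$ satisfy $|U|\lesssim1+r^{p-1}$ and $\E|\dv U|<\infty$. Then $\E[\dv U]=\E[U\cdot\xi]$.
\end{Lemma}

\begin{proof}
The functions $\rho_\ell=(u-1/\ell)_+^p$ are $C^1$ and compactly supported in $K$. They satisfy $\rho_\ell\le\rho$ and $|\nabla\rho_\ell|\le|\nabla\rho|=r\rho$. Let $\ell\to\infty$ in $\int\rho_\ell\dv U=-\int U\cdot\nabla\rho_\ell$, using dominated convergence.
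\end{proof}

\begin{Lemma}\label{stress}
Let $\chi$ be a smooth convex function on $\R^n$ whose gradient takes values in $\overline K$. Then
$$\E\big[\tr\big(HAH\,D^2\chi(\xi)\big)\big]\le1.$$
\end{Lemma}

\begin{proof}
The matrix field $\partial_jz_i=(AH)_{ij}$ is locally bounded. Since $A\xi=(p-1)z$, we have in the sense of distributions
$$\sum_i\partial_i(\rho\,\partial_jz_i)=\rho\,\partial_jR-\rho\sum_i\xi_i\,\partial_jz_i=(p-1)\rho\,(Hz)_j-(p-1)\rho\,(Hz)_j=0.$$
Put $T=\nabla\chi(\xi)$, a bounded map in $W^{1,1}_{\rm loc}(K)$. Test the identity above against $(T-x)_j$ on the set $\{W<w\}$, where $w$ is large, and sum over $j$. The outer normal of this set is $\theta$, so
$$\int_{\{W<w\}}\Big(\tr\big(HAH\,D^2\chi(\xi)\big)-R\Big)\rho\,dx=(p-1)\int_{\{W=w\}}\rho\,r^{p-2}\,H\theta\cdot(T-x)\,d\mathcal H^{n-1}.$$
By Lemma \ref{reg}, the integrand on the right equals $p^{-1}\rho r^p\big(\theta\cdot(T-x)+O(1/r)\big)$. Since $T\in\overline K$ and $K$ is convex, $\theta\cdot(T-x)\le o(1)$ uniformly as $x\to\partial K$. The convex hypersurfaces $\{W=w\}$ have bounded area. Thus the right side has nonpositive upper limit as $w\to\infty$, and the lemma follows from (\ref{norm}).
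\end{proof}

\subsection{Monotone transport}

We use the following form of the theorem of Brenier \cite{bre} and McCann \cite{mc1}. The statement about Hessians is from \cite{mc2}.

\begin{Theo}\label{brenier}
Let $\nu$ be a probability measure with a positive density on $\R^n$, and let $\tilde\rho$ be a probability density that is positive on $K$ and zero outside $K$. There is a convex function $\chi:\R^n\to\R$, with gradient in $\overline K$, such that $\nabla\chi$ pushes $\nu$ forward to $\tilde\rho\,dx$. Its Legendre transform $\psi$ is finite on $K$, and $\nabla\psi$ is almost everywhere the inverse of $\nabla\chi$. For almost every $\zeta\in\R^n$, the Alexandrov Hessian $D^2\chi(\zeta)$ is positive definite and
$$D^2\psi(\nabla\chi(\zeta))=D^2\chi(\zeta)^{-1}.$$
\end{Theo}

We also recall that the gradients and Hessians of the standard mollifications of a convex function converge almost everywhere to its gradient and its Alexandrov Hessian.

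\section{Proofs of main results}\label{proofs}

Fix a symmetric matrix $S$. Put
$$\phi_t(\xi)=\frac1p|e^{tS}\xi|^p,\qquad\Lambda(t)=p^{p-1}\lambda_p(e^{-tS}K),$$
so that $\Lambda(0)=1/p$. Write $S\theta=a\theta+b$ with $a\in\R$ and $b\perp\theta$. Denoting derivatives in $t$ at $t=0$ by dots, we have
\begin{align}\label{dots}
\dot\phi=r^pa,\qquad\ddot\phi=r^p\big(pa^2+2|b|^2\big),\qquad\nabla\dot\phi=r^{p-1}(pa\theta+2b).
\end{align}
For a pair $(V,Y)$, define
\begin{gather*}
Z=\nabla\dot\phi-V,\qquad\mathcal T=\tr(YA^{-1}Y^TH),\\
Q(V,Y)=\E\Big[\ddot\phi-Z\cdot A^{-1}Z-\frac12\mathcal T\Big].
\end{gather*}

\subsection{Lower bound for $\Lambda(t)$ when $1<p<\infty$}

\begin{Prop}\label{lower}
Let $1<p<\infty$ and let $(V,Y)$ be admissible. As $t\to0$,
$$\Lambda(t)\ge\frac1p+t\,\E[r^pa]+\frac{t^2}{2}\,Q(V,Y)-O(|t|^3).$$
\end{Prop}

\begin{proof}
Let $V_t=z+tV$. We take $|t|$ so small that $\sym DV_t\succeq A/2$. Let $\tilde u$ be the principal eigenfunction of $e^{-tS}K$, pulled back to $K$ and normalized in $L^p(K)$. With $\tilde\rho=\tilde u^p$ and $\tilde\xi=-\nabla\log\tilde\rho$, a change of variables gives
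$$\Lambda(t)=\int_K\phi_t(\tilde\xi)\,\tilde\rho\,dx.$$

\textit{Step 1: Transport.} Let $g$ be a standard Gaussian vector, independent of the point $x$ with law $\rho\,dx$. We extend $\E$ to include the average over $g$. For $0<\eta<1$, put $\zeta=\xi+\eta g$. The law $\nu$ of $\zeta$ has a positive density and a finite $p$-th moment. Let $\chi$ and $\psi$ be given by Theorem \ref{brenier}, and put $N=D^2\chi(\zeta)$. We claim that
\begin{align}\label{ibp2}
\int_KV_t(\nabla\psi)\cdot\tilde\xi\,\tilde\rho\,dx\ge\int_K\tr\big(DV_t(\nabla\psi)\,D^2\psi\big)\tilde\rho\,dx=\E\big[\tr\big(DV_t(\zeta)N^{-1}\big)\big].
\end{align}
The equality comes from Theorem \ref{brenier}. To prove the inequality, put $\tilde\rho_\ell=(\tilde u-1/\ell)_+^p$, and let $\psi_j$ be the mollification of $\psi$ at scale $1/j$ plus $|x|^2/j$. For large $j$, the map $\nabla\psi_j$ is a local diffeomorphism near the support of $\tilde\rho_\ell$. Hence $V_t(\nabla\psi_j)$ is in $W^{1,1}$ there, and
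$$-\int V_t(\nabla\psi_j)\cdot\nabla\tilde\rho_\ell\,dx=\int\tr\big(DV_t(\nabla\psi_j)\,D^2\psi_j\big)\tilde\rho_\ell\,dx.$$
The integrand on the right is nonnegative, and $\nabla\psi\neq0$ almost everywhere. Let $j\to\infty$, using bounded convergence on the left and Fatou's lemma on the right. Then let $\ell\to\infty$. This last limit is justified on the left because $|\nabla\tilde\rho_\ell|\le|\tilde\xi|\tilde\rho$, $V_t(\nabla\psi)\in L^{p'}(\tilde\rho)$ and $\tilde\xi\in L^p(\tilde\rho)$. This proves (\ref{ibp2}).

Let $\phi_t^*$ be the Legendre transform of $\phi_t$. Young's inequality gives $\phi_t(\tilde\xi)\ge V_t(\nabla\psi)\cdot\tilde\xi-\phi_t^*(V_t(\nabla\psi))$. With (\ref{ibp2}), we obtain
\begin{align}\label{s1}
\Lambda(t)\ge\E\big[\tr\big(DV_t(\zeta)N^{-1}\big)\big]-\E\big[\phi_t^*(V_t(\zeta))\big].
\end{align}
For each fixed $g$, apply Lemma \ref{stress} to the mollifications of $\chi(\cdot+\eta g)$, and then average over $g$. Since $\zeta$ has a density, Fatou's lemma gives
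\begin{align}\label{s2}
1\ge\E\big[\tr(HAHN)\big].
\end{align}
Here $H$ and $A$ are still evaluated at $x$ and $\xi(x)$.

\textit{Step 2: Eliminating $N$.} For every matrix $X$ and every positive definite $N$, the Cauchy--Schwarz inequality applied to $N^{-1/2}XA^{-1/2}$ and $A^{1/2}HN^{1/2}$ gives
\begin{align}\label{trace}
\tr\big(XA^{-1}X^TN^{-1}\big)+\tr(HAHN)\ge2\tr(XH).
\end{align}
The matrix field $\hat Y=A^{-1/2}YA^{-1/2}$ is bounded. Put
$$\hat X=I+\frac t2\hat Y-\frac{t^2}8\hat Y\hat Y^T-C_1|t|^3I,\qquad X=A^{1/2}\hat XA^{1/2}.$$
The terms of order $t^2$ in $\hat X\hat X^T$ cancel. So for a large constant $C_1$ and all small $|t|$, we have $\hat X\hat X^T\preceq I+t\sym\hat Y$, that is,
$$XA^{-1}X^T\preceq\sym DV_t(\xi).$$
Fix $x$ with $\xi(x)\neq0$, fix $g$, and let $0<\alpha<1$. By continuity, $\sym DV_t(\zeta)\succeq\alpha^2XA^{-1}X^T$ for small $\eta$. Applying (\ref{trace}) to $\alpha X$, we see that as $\eta\to0$ along a sequence, almost surely
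$$\liminf\Big(\tr\big(DV_t(\zeta)N^{-1}\big)+\tr(HAHN)\Big)\ge2\tr(XH).$$
The expression in parentheses is nonnegative, and $\phi_t^*(V_t(\zeta))\lesssim r^p+|g|^p$. Add (\ref{s1}) and (\ref{s2}) and let $\eta\to0$. Fatou's lemma and dominated convergence yield
\begin{align}\label{s3}
\Lambda(t)\ge2\,\E[\tr(XH)]-1-\E\big[\phi_t^*(V_t(\xi))\big].
\end{align}

\textit{Step 3: Expansion in $t$.} We have $\tr(YH)=\dv(V(\xi))$. By (\ref{norm}), (\ref{eq}) and Lemma \ref{ibp},
\begin{align}\label{s4}
2\,\E[\tr(XH)]=2+t\,\E[V\cdot\xi]-\frac{t^2}4\E[\mathcal T]-2C_1|t|^3.
\end{align}
Next, expand $\phi_t^*$ about the point $\nabla\phi_t(\xi)$. At this point its value is $\xi\cdot\nabla\phi_t(\xi)-\phi_t(\xi)$, its gradient is $\xi$, and its Hessian is $A^{-1}+O(|t|r^{2-p})$. Moreover, $V_t(\xi)-\nabla\phi_t(\xi)=-tZ+O(t^2r^{p-1})$. By homogeneity, the following holds uniformly in $\xi\neq0$:
\begin{align}\label{s5}
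\phi_t^*(V_t(\xi))=r^p+tV\cdot\xi-\phi_t(\xi)+\frac{t^2}2Z\cdot A^{-1}Z+O(|t|^3r^p).
\end{align}
Substituting (\ref{s4}) and (\ref{s5}) in (\ref{s3}) gives
$$\Lambda(t)\ge\E[\phi_t(\xi)]-\frac{t^2}2\,\E\Big[Z\cdot A^{-1}Z+\frac12\mathcal T\Big]-O(|t|^3).$$
The proposition follows by expanding $\phi_t(\xi)$ in $t$.
\end{proof}

\subsection{Choice of $(V,Y)$ when $7/4\le p\le3$}\label{choicesec}

Put
$$\gamma=\frac{p-2}2,\qquad\varepsilon=\frac{\gamma^2}{p-1}=\frac{p^2}{4(p-1)}-1,\qquad m=\max\{2,p'\}.$$
We use the parameters in the following table. The last column records a bound on $\varepsilon$; in both cases $\delta>\varepsilon$.
$$\begin{array}{c|cccc|c}
 &\beta&\delta&c&q_0&\\ \hline
2\le p\le3&(p-1)/2&1/4&1/2&1/8&\varepsilon\le1/8\\
7/4\le p<2&1/2&1/8&1&1/32&\varepsilon\le1/48
\end{array}$$
Let $r_0=q_0^{1/p}$, and define for $r>0$
$$\omega=r^\gamma,\qquad k=\max\{r,r_0\}^\gamma,\qquad\kappa=\frac\omega k,\qquad f=c\,p\,k^2\big((r_0/r)^\beta-1\big)_+.$$
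Primes on $k$ and $f$ denote derivatives in $r$, taken from the left at $r_0$. Finally, put
\begin{align}\label{Cdef}
C(r)=\begin{cases}
\displaystyle1+\delta+\frac{f\cdot(r^p-1)}{pk^2}+\frac{R}{(p-1)k^2}\Big(r|f'|+\frac{r^pf^2}{(\delta-\varepsilon)k^2}\Big),&r\le r_0,\\[3mm]
\displaystyle(1+\delta)\Big(1+\frac{\varepsilon R}{r^p}\Big),&r>r_0.
\end{cases}
\end{align}
The next lemma is proved in the Appendix.

\begin{Lemma}\label{scalar}
For $7/4\le p\le3$ and all $r>0$, we have $2-2m(\kappa-1)^2-C(r)\ge\kappa^2/30$.
\end{Lemma}

\begin{Prop}\label{choice}
If $7/4\le p\le3$, then the supremum of $Q(V,Y)$ over admissible pairs is at least $\frac1{60}\,\E\big[r^p|S\theta|^2\big]$.
\end{Prop}

\begin{proof}
Define $V=k\omega\,S\xi$ and
$$Y=\begin{cases}k\omega\,S(I+\gamma\theta\theta^T),&r\le r_0,\\ k^2\big(S+\gamma S\theta\theta^T+\gamma\theta\theta^TS\big),&r>r_0.\end{cases}$$
Then $\sym Y=\sym DV$ for $r\ne r_0$. This pair need not be admissible. We first estimate $Q(V,Y)$, and then approximate. Write
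$$y=|S\xi|,\qquad h_0=\theta\cdot H\theta,\qquad h_1=\theta\cdot HS^2\xi,\qquad h_2=\tr(S^2H).$$
Since $H\succeq0$, we have $|h_1|\le|SH\theta|\,y\le\sqrt{h_0h_2}\,y$.

\textit{Step 1: The terms without $H$.} By (\ref{dots}), $Z=r\omega\big((p\omega-k)a\theta+(2\omega-k)b\big)$. Therefore
\begin{align}
\nonumber\ddot\phi-Z\cdot A^{-1}Z&=r^2a^2\Big(p\omega^2-\frac{(p\omega-k)^2}{p-1}\Big)+r^2|b|^2\big(2\omega^2-(2\omega-k)^2\big)\\
\nonumber&=r^2a^2\big(k^2-p'(\omega-k)^2\big)+r^2|b|^2\big(k^2-2(\omega-k)^2\big)\\
\label{budget}&\ge k^2y^2\big(1-m(\kappa-1)^2\big).
\end{align}

\textit{Step 2: Two identities.} Put
$$J_1=k^2h_2+2kk'h_1,\qquad J_2=r^{p-1}\big(2fh_1+f'h_0y^2\big).$$
The functions $k^2S^2\xi$ and $fy^2$ are locally Lipschitz in $\xi$; for the second we use $\beta\le1$. By the chain rule and (\ref{eq}), almost everywhere in $K$,
$$\dv(k^2S^2\xi)=J_1,\qquad\dv(fy^2z)=J_2+fy^2R.$$
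The kink at $r_0$ causes no ambiguity, because $H\theta=\nabla r=0$ almost everywhere on $\{r=r_0\}$. Lemma \ref{reg} shows that Lemma \ref{ibp} applies to both fields. Since $r^p-R=(r^p-1)/p$, it gives
\begin{align}\label{ids}
\E[J_1]=\E[k^2y^2],\qquad\E[J_2]=\frac1p\,\E\big[fy^2(r^p-1)\big].
\end{align}

\textit{Step 3: The region $r\le r_0$.} Here $k'=0$. Since $(1+\gamma)^2/(p-1)=1+\varepsilon$,
$$YA^{-1}Y^T=k^2S(I+\varepsilon\theta\theta^T)S\preceq(1+\varepsilon)k^2S^2.$$
Completing the square in $\sqrt{h_2}$ and using (\ref{Hbound}), we get
\begin{align}
\nonumber\mathcal T-(1+\delta)J_1-J_2&\le-(\delta-\varepsilon)k^2h_2+2r^{p-1}f\sqrt{h_0h_2}\,y+r^{p-1}|f'|h_0y^2\\
\label{inner}&\le\frac{Ry^2}{p-1}\Big(\frac{r^pf^2}{(\delta-\varepsilon)k^2}+r|f'|\Big).
\end{align}

\textit{Step 4: The region $r>r_0$.} Here $k^2=r^{p-2}$, $k'=\gamma k/r$ and $J_2=0$. Put
$$\Pi=I-\theta\theta^T,\qquad B=S+\gamma\theta\theta^TS,\qquad e_1=(p-1)a\theta+\tfrac p2b,\qquad e_2=\tfrac p2a\theta+b.$$
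Then $A^{-1}=k^{-2}\big(\Pi+\theta\theta^T/(p-1)\big)$, $Y\Pi=k^2B\Pi$, $Y\theta=k^2e_1$ and $B\theta=e_2$. Hence
\begin{align*}
k^{-2}YA^{-1}Y^T&=BB^T-e_2e_2^T+\frac{e_1e_1^T}{p-1}\\
&=BB^T-\gamma^2a^2\theta\theta^T+\varepsilon bb^T\\
&=S^2+2\gamma\sym(S^2\theta\theta^T)+\gamma^2|b|^2\theta\theta^T+\varepsilon bb^T.
\end{align*}
The sum of the last two terms is $\preceq\varepsilon|b|^2k^{-2}A$. Pairing with $H$ and using $|b|\le y/r$ gives $\mathcal T\le J_1+\varepsilon k^2y^2R/r^p$. Completing the square again,
$$-J_1\le(k')^2h_0y^2\le\varepsilon k^2y^2R/r^p.$$
Consequently,
\begin{align}\label{outer}
\mathcal T-(1+\delta)J_1-J_2\le(1+\delta)\,\varepsilon k^2y^2R/r^p.
\end{align}

\textit{Step 5: Conclusion.} By (\ref{ids}), (\ref{inner}) and (\ref{outer}), we have $\E[\mathcal T]\le\E[C(r)k^2y^2]$. Then (\ref{budget}) and Lemma \ref{scalar} give
$$Q(V,Y)\ge\frac12\,\E\Big[k^2y^2\big(2-2m(\kappa-1)^2-C(r)\big)\Big]\ge\frac1{60}\,\E[\omega^2y^2]=\frac1{60}\,\E\big[r^p|S\theta|^2\big].$$

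It remains to approximate $(V,Y)$ by admissible pairs. For large $j$, let $G_j=(0,2/j)\cup(r_0,r_0+1/j)$. Choose $v_j\in C^1(0,\infty)$ that vanishes near $0$, equals $k\omega$ outside $G_j$, and satisfies $|v_j|+r|v_j'|\lesssim k\omega$ uniformly in $j$. Put $V_j=v_j(r)S\xi$. Let $Y_j=DV_j$ for $r\in G_j$, and $Y_j=Y$ otherwise. These pairs are admissible. The integrands defining $Q(V_j,Y_j)$ converge pointwise on $\{\xi\neq0\}$. They are dominated by a multiple of $r^p+k^2r^2+k^2\|H\|$, which is integrable by Lemma \ref{reg}. Hence $Q(V_j,Y_j)\to Q(V,Y)$.
\end{proof}

\begin{Rmk}\label{range}
The error terms in Steps 3 and 4 are proportional to $\varepsilon=(p-2)^2/(4(p-1))$, which is unbounded as $p\to1$ and as $p\to\infty$. This is why our choice of $(V,Y)$ covers only a bounded range of exponents. The endpoints $7/4$ and $3$ have not been optimized. A positive lower bound as in Proposition \ref{choice} for any other $p$ would extend both theorems to that exponent.
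\end{Rmk}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
First let $K$ satisfy Assumption \ref{smooth}, and put $M=\lambda_p(K)\diam(K)^p$. For a unit vector $e$, integration along lines gives $\|u\|_{L^p}\le\diam(K)\|\partial_eu\|_{L^p}$. Since $r^p\rho$ is a probability density and $|\theta\cdot e|\le1$,
$$\frac1M\le\frac{\|\partial_eu\|_{L^p}^p}{\lambda_p(K)}=\E\big[r^p|\theta\cdot e|^p\big]\le\E\big[r^p|\theta\cdot e|\big]\le\E\big[r^p(\theta\cdot e)^2\big]^{1/2}.$$
Summing over an eigenbasis, we find for every real $a_0$ that
\begin{align}\label{nondeg}
\E\big[r^p|(S-a_0I)\theta|^2\big]\ge M^{-2}\|S-a_0I\|^2\ge M^{-2}\tr(S_0^2).
\end{align}

As in \cite{fp}, we use homogeneity to pass from convexity to log-convexity. Take $a_0=\E[r^pa]$, and apply Propositions \ref{lower} and \ref{choice} with $S-a_0I$ in place of $S$. This multiplies $\Lambda(t)$ by $e^{-pa_0t}$ and removes the linear term. By (\ref{nondeg}),
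$$p\,e^{-pa_0t}\Lambda(t)\ge1+\frac{p\,\tr(S_0^2)}{120\,M^2}\,t^2-o(t^2).$$
Put $F(t)=\log\lambda_p(K_t)$. Taking logarithms and adding the inequalities for $t$ and $-t$ gives
\begin{align}\label{second}
\liminf_{t\to0}\frac{F(t)+F(-t)-2F(0)}{t^2}\ge\frac{p\,\tr(S_0^2)}{60\,M^2}.
\end{align}
Both sides of (\ref{second}) are unchanged when $K$ is dilated. So if $K$ has smooth boundary of positive curvature, we may apply (\ref{second}) to $K_{t_0}$ for every $t_0\in J$. The function in the statement of the theorem is therefore continuous, with nonnegative lower symmetric second derivative at every point of $J$. Such a function is convex.

For a general bounded convex domain, translate so that $0\in K$. Choose smooth, positively curved convex domains $K^j$ with $(1-1/j)K\subseteq K^j\subseteq K$. By domain monotonicity and scaling,
$$\lambda_p(K_t)\le\lambda_p(e^{tS}K^j)\le(1-1/j)^{-p}\lambda_p(K_t)\qquad\text{for all }t.$$
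The constants $M_J$ also converge, so the convexity passes to the limit. The last assertion follows by taking $S=\log P$.
\end{proof}

\subsection{Proof of Theorem \ref{position}}

The deduction follows the one given for $p=2$ in \cite{fp}.

\begin{proof}
If $L\in SL(n)$ and $\|L\|\to\infty$, the smallest singular value of $L$ tends to $0$, and so does the minimal width of $LK$. Integration along lines then shows that $\lambda_p(LK)\to\infty$. Since $\lambda_p(LK)$ is continuous in $L$, the minimum is attained. Suppose that $L_0$ and $L_1$ attain it, and write $L_1L_0^{-1}=OP$ with $O$ orthogonal and $P$ positive definite. Then $\det P=1$, and $t\mapsto\lambda_p(P^tL_0K)$ takes its minimal value at both $t=0$ and $t=1$. By the strict log-convexity in Theorem \ref{main}, $P=I$. This proves the first statement.

For a symmetric matrix $S$, testing (\ref{rayleigh}) with $u\circ e^{-tS}$ gives
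$$\lambda_p(e^{tS}K)\le\int_K|e^{-tS}\nabla u|^p\,dx,$$
with equality at $t=0$. The left side is convex in $t$ and the right side is differentiable. Hence the left side is differentiable at $0$, with derivative $-p\tr(S\mathcal I)$, where $\mathcal I$ is the matrix on the left of (\ref{isotropy}). By convexity and the polar decomposition, $K$ is in $p$-Faber--Krahn position if and only if this derivative vanishes for every traceless $S$. That is the case exactly when $\mathcal I$ is a multiple of the identity. Since $\tr\mathcal I=\lambda_p(K)$, the second statement follows.

The normalized positive eigenfunction is unique on every bounded domain \cite{lind}, so it is invariant under the orthogonal symmetries of $K$. Each eigenspace of $\mathcal I$ is then invariant as well. If the symmetries act irreducibly, $\mathcal I$ has a single eigenvalue and (\ref{isotropy}) holds.
\end{proof}

\section{Appendix}

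\subsection{Proof of Lemma \ref{scalar} for $r>r_0$}

Here $\kappa=1$ and $R/r^p\le(q_0^{-1}+p-1)/p$. If $2\le p\le3$, then
$$\frac{\varepsilon R}{r^p}\le\frac14\cdot\frac{p-2}{p-1}\cdot\frac{p-2}p\cdot(p+7)\le\frac14\cdot\frac12\cdot\frac13\cdot10=\frac5{12},$$
so $2-C\ge2-\frac54\cdot\frac{17}{12}=\frac{11}{48}$. If $7/4\le p<2$, then $R/r^p\le19$, so $2-C\ge2-\frac98\cdot\frac{67}{48}>\frac25$. Both bounds exceed $1/30$.

\subsection{Proof of Lemma \ref{scalar} for $r\le r_0$}

Put $q=r^p$ and $\tau=(r_0/r)^\beta\ge1$. Then $f=cpk^2(\tau-1)$ and $r|f'|=cpk^2\beta\tau$. Substituting in (\ref{Cdef}) gives
$$C=1+\delta+c-c\Big(1-\frac\beta{p-1}\Big)\tau+cq(\tau-1+\beta\tau)+(p'+pq)\,\frac{c^2q(\tau-1)^2}{\delta-\varepsilon}.$$
In both rows of the table, $\beta\le1$ and $p\ge3\beta$. Thus $q\le q_0\tau^{-3}$. For $\tau\ge1$ we have $(2\tau-1)\tau^{-3}\le1$ and $(\tau-1)^2\tau^{-3}\le4/27$. Therefore
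\begin{align}\label{Cbound}
C\le1+\delta+c+cq_0+\frac{4c^2q_0(p'+pq_0)}{27(\delta-\varepsilon)}-c\Big(1-\frac\beta{p-1}\Big)\tau.
\end{align}
Note also that $\kappa=\tau^{-\gamma/\beta}$.

\textit{Case 1: $2\le p\le3$.} We have $p'+pq_0\le19/8$ and $\delta-\varepsilon\ge1/8$. So (\ref{Cbound}) gives
$$C\le\frac74+\frac1{16}+\frac{19}{216}-\frac\tau4\le1.91-\frac\tau4.$$
Since $0\le\gamma/\beta\le1/2$, we have $0<\kappa\le1$ and $\tau\ge\kappa^{-2}$. Here $m=2$, and $\kappa(1-\kappa)\le1/4$. Hence
$$2-2m(\kappa-1)^2-C\ge0.09+\frac1{4\kappa^2}-4(1-\kappa)^2\ge0.09\ge\frac{\kappa^2}{30}.$$

\textit{Case 2: $7/4\le p<2$.} We have $p'+pq_0\le12/5$, $\delta-\varepsilon\ge5/48$ and $1-\beta/(p-1)\ge1/3$. So (\ref{Cbound}) gives
$$C\le\frac{17}8+\frac1{32}+\frac8{75}-\frac\tau3\le1.93-\frac{\tau-1}3.$$
Since $0<-\gamma/\beta\le1/4$, we have $\kappa\ge1$ and $\tau\ge\kappa^4$. If $s=\kappa-1>0$, then
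$$\frac{\kappa^4-1}{s^2}=\frac4s+6+4s+s^2\ge\frac4s+6s+5\ge2\sqrt{24}+5>\frac{29}2.$$
Here $2m=2p'\le14/3$. Hence, for all $s\ge0$,
$$2-2m(\kappa-1)^2-C\ge0.07+\Big(\frac{29}6-\frac{14}3\Big)s^2\ge0.035\,(2+2s^2)\ge\frac{\kappa^2}{30}.$$
This completes the proof of Lemma \ref{scalar}. \qed

\end{document}
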